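\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\End}{{\rm End}}

\begin{document}
\title{\bf Cyclic tridiagonal pairs and\\ the $q$-Onsager algebra at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cyclic tridiagonal pair is an irreducible pair of diagonalizable linear maps, such that the eigenspaces of either map can be placed around a circle on which the other map moves by at most one step. A pair of $q$-Racah type gives a module for the $q$-Onsager algebra at a root of unity. We classify all the finite-dimensional irreducible modules for this algebra, over an algebraically closed field of characteristic zero, when $q^2$ has any finite order $N\geq5$. Each module is a tensor product of evaluation modules with a module of dimension $N^n$, called its core. We parametrize the cores, decide which tensor products are irreducible, and show that the factorization is unique. This classifies the cyclic tridiagonal pairs of $q$-Racah type with $N\geq5$ eigenspaces, whatever the dimensions of these eigenspaces.
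\medskip

\noindent{\bf Keywords}. Cyclic tridiagonal pair, circular Hessenberg pair, $q$-Onsager algebra, reflection equation.

\noindent{\bf 2020 Mathematics Subject Classification}. Primary: 17B37. Secondary: 05E30, 15A21.
\end{abstract}

\section{Introduction}

The tridiagonal pairs \cite{ITT} arose in the theory of $Q$-polynomial distance-regular graphs. Over an algebraically closed field they are classified in \cite{INT}. For the most general family, said to have $q$-Racah type, the tridiagonal relations are the defining relations of the $q$-Onsager algebra. In \cite{IT}, Ito and Terwilliger realized this family on tensor products of evaluation modules, assuming that $q$ is not a root of unity.
\medskip

\noindent At a root of unity the eigenvalues close up into a circle. For this reason Baseilhac, Gainutdinov, and Vu \cite{BGV} introduced the cyclic tridiagonal pairs. Their classification is posed as a problem in \cite[Section~4.2]{Vu} and in \cite[Section~1]{TZ}. Some cases with one-dimensional eigenspaces are settled. Terwilliger and \v Zitnik \cite{TZ} treated the circular bidiagonal pairs. Lee \cite{Lee} classified the circular Hessenberg systems that satisfy the tridiagonal relations, and Nomura and Terwilliger \cite{NT} proved that these relations always hold; see also \cite{NT2}. Huang \cite{Huang} studied the Askey--Wilson algebra at a root of unity. This is a quotient of the $q$-Onsager algebra whose irreducible modules have bounded dimension.
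\medskip

\noindent In the present paper we classify the finite-dimensional irreducible modules for the $q$-Onsager algebra when $q^2$ has order $N\geq5$, odd or even. We make no genericity or diagonalizability assumption. As a consequence we classify the cyclic tridiagonal pairs of $q$-Racah type. The main results are Theorems \ref{thm:main} and \ref{thm:pairs}. A bound on $N$ is needed, because for $N=3$ the tridiagonal condition is empty. We do not treat $N=4$, positive characteristic, or eigenvalues that are not of $q$-Racah type.
\medskip

\noindent Several of our tools come from earlier work. The reflection equation and the dressing of its solutions are taken from Sklyanin \cite{Sk}; for their relation to the $q$-Onsager algebra at generic $q$, see \cite{BS,LBG}. Tarasov \cite{Tar} used central averages and separation of variables to classify the generic cyclic monodromy matrices, and Maillet, Niccoli, and Pezelier \cite{MNP} studied cyclic representations of the reflection algebra. Our use of traces and Azumaya points follows \cite{BG,DP}. Strings in general position appear in \cite{CP,CP2,IT}; on a circle they resemble the annular matchings of \cite{AN}. Lemma \ref{lem:key} is in the spirit of \cite{KKKO}.
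\medskip

\noindent Here is the plan of the paper. Sections 2 and 3 set up the notation and the tensor products. Section 4 contains the main results. In Section 5, we show that every irreducible module carries a solution of the reflection equation. In Section 6, we obtain invariants from this solution. In Section 7, we classify the cores. In Section 8, we decide which tensor products are irreducible. In Section 9, we finish the proofs.

\section{Preliminaries}

Throughout, $\F$ is an algebraically closed field of characteristic $0$, and modules have finite dimension. Fix $q\in\F$ such that $q^2$ has finite order $N\geq5$. Our algebra depends only on $q^2$, so we may assume that $q^N=\ve$, where $\ve=(-1)^{N-1}$. Write
\[
\kappa=q-q^{-1},\qquad [j]_q=(q^j-q^{-j})/\kappa,\qquad \br z=z+z^{-1}.
\]
Define the polynomial $T_N$ by $T_N(\br z)=\br{z^N}$. Recall that
\begin{equation}\label{eq:binom}
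\prod_{j=1}^N(x+q^{N+1-2j}y)=x^N+y^N\ \text{ if }xy=yx,\qquad (x+y)^N=x^N+y^N\ \text{ if }xy=q^2yx.
\end{equation}

Let $v_1,v_2$ be the standard basis of $\F^2$. Let $e,f$ be the matrix units with $ev_2=v_1$ and $fv_1=v_2$, and put $\mathsf k={\rm diag}(q,q^{-1})$. Define
\[
\omega=qv_1\ot v_2-v_2\ot v_1,\qquad \omega^*=v_1^*\ot v_2^*-q^{-1}v_2^*\ot v_1^*,\qquad \Omega=\omega\omega^*.
\]
The six-vertex $R$-matrix is
\[
R(x)=(q-q^{-1}x)I+(x-1)\Omega.
\]
Note that $R(1)=\kappa I$ and $R(q^2)=(q^2-1)\Omega$. A subscript $j$ on $R$ or $\Omega$ means that it acts on the factors $j,j+1$ of $(\F^2)^{\ot m}$. The Yang--Baxter equation reads $R_1(x)R_2(xy)R_1(y)=R_2(y)R_1(xy)R_2(x)$.

\section{Cyclic tridiagonal pairs and the $q$-Onsager algebra}

In this section we recall our main objects, along with a tensor product construction.

\begin{definition}\rm (See \cite[Definition~1.1]{BGV}.)
A {\it cyclic tridiagonal pair} on $V$ is a pair of diagonalizable maps $A,A^*\in\End(V)$, with eigenspaces $U_i$ and $U_i^*$ indexed by $i\in\mathbb Z/N\mathbb Z$, such that
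\[
A^*U_i\subseteq U_{i-1}+U_i+U_{i+1},\qquad AU^*_i\subseteq U^*_{i-1}+U^*_i+U^*_{i+1},
\]
and such that no subspace other than $0,V$ is invariant under both maps. The pair has {\it $q$-Racah type} whenever the eigenvalues on $U_i$ and $U_i^*$ have the form $\br{\alpha q^{2i}}$ and $\br{\alpha^*q^{2i}}$.
\end{definition}

Eigenvalues $a+bq^{2i}+cq^{-2i}$ with $bc\neq0$ take this form after an affine transformation. The scalars $\br{\alpha q^{2i}}$ are the roots of $T_N-\br{\alpha^N}$, and they are distinct if and only if $\br{\alpha^N}\neq\pm2$.

\begin{definition}\rm
The {\it $q$-Onsager algebra} $\mathcal O$ has generators $A,A^*$ and relations $\Gamma(A,A^*)=\Gamma(A^*,A)=0$, where
\[
\Gamma(x,y)=x^3y-[3]_qx^2yx+[3]_qxyx^2-yx^3+(q^2-q^{-2})^2(xy-yx).
\]
The word {\it module}, used alone, means $\mathcal O$-module.
\end{definition}

\begin{lemma}\label{lem:dict}
The cyclic tridiagonal pairs of $q$-Racah type are the irreducible modules on which $A,A^*$ have minimal polynomials $T_N-\tau$, $T_N-\tau^*$ with $\tau,\tau^*\notin\{2,-2\}$.
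\end{lemma}
\begin{proof}
Put $\theta_i=\br{\alpha q^{2i}}$. The component $U_j\to U_i$ of $\Gamma(A,A^*)$ is that of $A^*$ times $(\theta_i-\theta_{j-1})(\theta_i-\theta_j)(\theta_i-\theta_{j+1})$. The other relation is similar.
\end{proof}

Let $\mathcal U$ be the algebra with generators $E,F,k^{\pm1}$ and relations
\[
kE=q^2Ek,\qquad kF=q^{-2}Fk,\qquad qEF-q^{-1}FE=\kappa(k^2-1).
\]
This is $U_q(\mathfrak{sl}_2)$. A $\mathcal U$-module has {\it type $\lambda$} whenever $FE=\phi(qk)$ on it, where $\phi(x)=-(x-\lambda)(x-\lambda^{-1})$. For $d\geq0$ let $L_d$ be the $\mathcal U$-module of type $q^{d+1}$ with basis $x_0,\ldots,x_d$ and
\[
kx_j=q^{d-2j}x_j,\qquad Fx_j=x_{j+1},\qquad Ex_j=\phi(q^{d+1-2j})x_{j-1}\qquad(x_{-1}=x_{d+1}=0).
\]
It is irreducible if and only if $d\leq N-1$.

\begin{definition}\rm
Let $V$ be a module, $L$ a $\mathcal U$-module, and $0\neq s\in\F$. We write $V\ot L(s)$ for the space $V\ot L$ with the operators
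\[
\mathbf A=A\ot k+1\ot(E-F),\qquad \mathbf A^*=A^*\ot k^{-1}+1\ot k^{-1}(q^{-1}sF-qs^{-1}E).
\]
\end{definition}

This is the usual coaction of the quantum loop algebra on $\mathcal O$ \cite{BB}, applied to an evaluation module. It gives a module, because for arbitrary maps $A,A^*$ one has
\begin{equation}\label{eq:coact}
\Gamma(\mathbf A,\mathbf A^*)=\Gamma(A,A^*)\ot k^2,\qquad \Gamma(\mathbf A^*,\mathbf A)=\Gamma(A^*,A)\ot k^{-2}.
\end{equation}
Abbreviate $V_z=V\ot L_1(z)$, $V_{z,w}=(V_z)_w$, and so on. Identify $L_1$ with $\F^2$ by $x_0=v_1$, $x_1=\kappa v_2$. On $V_z$,
\[
\mathbf A=\begin{pmatrix}qA&\kappa\\-\kappa&q^{-1}A\end{pmatrix},\qquad
\mathbf A^*=\begin{pmatrix}q^{-1}A^*&-\kappa z^{-1}\\ \kappa z&qA^*\end{pmatrix}.
\]

We recall the standard facts about fusion. The map $R(z/w):V_{z,w}\to V_{w,z}$ is a homomorphism, and so is the map $V\to V_{z,q^2z}$, $v\mapsto v\ot\omega$. The subspace $W_d=\bigcap_j\ker\Omega_j$ of $(\F^2)^{\ot d}$ is the Weyl module of dimension $d+1$. If $z_j=q^{d+1-2j}z$, then $V\ot W_d$ is a submodule of $V_{z_1,\ldots,z_d}$, equal to $V\ot W_d(z)$. For $d=2$ we have $W_2\cong L_2$, and the quotient is $V$.

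Let $[V]$ denote the class of a module in the Grothendieck group. It is determined by the traces of the words in $A,A^*$. Let $\mathsf t_d(s)$ be the operator $[V]\mapsto[V\ot L_d(s)]$.

\begin{lemma}\label{lem:groth}
The operators $\mathsf t_d(s)$ commute. Fix $c\neq0$ and put $D_{ij}=\mathsf t_{j-i-1}(cq^{i+j})$ for $i<j$. Then:
\begin{enumerate}
\item[\rm(i)] $D_{ij}$ is the determinant of the tridiagonal matrix with diagonal entries $\mathsf t_1(cq^{2l})$ $(i<l<j)$ and with $1$ on the two adjacent diagonals;
\item[\rm(ii)] $D_{ij}D_{lm}=D_{il}D_{jm}+D_{im}D_{lj}$ for $i<l<j<m$;
\item[\rm(iii)] if $\mathsf t_1(cq^{2i})[C_i]=[C_{i-1}]+[C_{i+1}]$ for all $i\in\mathbb Z$, then $D_{ij}[C_l]=D_{lj}[C_i]+D_{il}[C_j]$ for $i<l<j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\mathsf t_1(z)$ commute, because $R$ is generically invertible and traces are regular in the parameters. For generic $q$, the loop algebra module $L_d(s)\ot L_1(sq^{-d-1})$ has composition factors $L_{d-1}(qs)$ and $L_{d+1}(q^{-1}s)$; see \cite[Section~4]{CP}. The resulting trace identities are Laurent polynomial in $q$, so they hold for our $q$. Thus $\mathsf t_1(cq^{2i})D_{ij}=D_{i-1,j}+D_{i+1,j}$, where $D_{jj}=0$. This gives (i) and the commutativity.

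Define vectors $\mathbf x_i$ by $\mathsf t_1(cq^{2i})\mathbf x_i=\mathbf x_{i-1}+\mathbf x_{i+1}$, $\mathbf x_0=(1,0)$, $\mathbf x_1=(0,1)$. Then $D_{ij}=\det(\mathbf x_i,\mathbf x_j)$. Now (ii) is the Pl\"ucker relation and (iii) is Cramer's rule.
\end{proof}

Let $V^+=V$, and let $V^-$ be the module obtained from $V$ by negating $A,A^*$. Note that $(V\ot L_d(s))^-\cong V^-\ot L_d(s)$.

\begin{lemma}\label{lem:sign}
Assume that $E,F$ are nilpotent on $L$ and that the eigenvalues of $k$ are powers of $q$. Then $[V\ot L(s)]$ is a sum of classes $[V^\pm\ot L_d(\pm s)]$ with $0\leq d\leq N-1$.
\end{lemma}
\begin{proof}
Each composition factor of $L$ has a highest weight $\pm q^d$ with $0\leq d\leq N-1$. It is therefore $L_d$, with $k$ replaced by $\pm k$.
\end{proof}

\section{Arrays, strings, and the main results}

In this section we describe the data that classify the irreducible modules.

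For $n\geq0$ let $Y_n$ be the set of triples $(\Delta,p_1,p_{-1})$ such that $\Delta\in\F[y]$ is monic of degree $2n+2$ and $\Delta(\pm2)=p_{\pm1}^2$. This is an affine space of dimension $2n+2$. Define a second triple by
\[
\hat\Delta(\br\zeta)=\prod_{z^N=\zeta}\Delta(\br z),\qquad\quad
\hat p_{\pm1}=\prod_{z^N=\pm1,\ z^2=1}p_z\ \prod_{\{z,z^{-1}\}}\Delta(\br z),
\]
where the last product is over the two-element sets $\{z,z^{-1}\}$ with $z^N=\pm1$.

The following description is convenient. Every triple has the form $\Delta(\br z)=\pi(z)\pi(z^{-1})$, $p_{\pm1}=\pi(\pm1)$, where
\begin{equation}\label{eq:pi}
\pi(z)=\sigma^{-1}\prod_{i=1}^{2n+2}(1-a_iz),\qquad \sigma^2=\prod_{i=1}^{2n+2}a_i\neq0.
\end{equation}
Indeed, the $\br{a_i}$ are the roots of $\Delta$, and the signs of $\pi(\pm1)$ can be adjusted by negating $\sigma$ and inverting any one $a_i$. We say that $\pi$ {\it represents} the triple. Then $\hat\pi(\zeta)=\prod_{z^N=\zeta}\pi(z)$, which has parameters $a_i^N,\sigma^N$, represents $(\hat\Delta,\hat p_1,\hat p_{-1})$.

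\begin{definition}\label{def:array}\rm
An {\it array of degree $n$} is a sequence $\chi=(\hat G,\hat H,\hat P,\hat Q;\Delta,p_1,p_{-1})$ such that:
\begin{enumerate}
\item[\rm(i)] $\hat G,\hat H\in\F[y]$ are monic of degree $n$, and $\hat P,\hat Q\in\F[y]$ have degree at most $n$;
\item[\rm(ii)] $(\Delta,p_1,p_{-1})\in Y_n$;
\item[\rm(iii)] $\hat P^2+\hat Q^2-y\hat P\hat Q+(y^2-4)\hat G\hat H=\hat\Delta$ and $\hat Q(\pm2)\mp\hat P(\pm2)=\hat p_{\pm1}$.
\end{enumerate}
The array is {\it primitive} whenever $\hat G,\hat H,\hat P,\hat Q$ have no common root.
\end{definition}

In Sections 5--7 we attach an array to each irreducible module. It depends only on the isomorphism class, and the coefficients of $y^n$ in $\hat P,\hat Q$ are the scalars by which $T_N(A),T_N(A^*)$ act.

\begin{definition}\rm
A {\it string} is a set $S=\{sq^{1-d},sq^{3-d},\ldots,sq^{d-1}\}$ with $s\neq0$ and $1\leq d\leq N-1$. Its {\it ends} are $sq^{-d-1}$ and $sq^{d+1}$; they do not belong to $S$. Write $L(S)=L_d(s)$ and $S^{-1}=\{c^{-1}\mid c\in S\}$. Two strings are in {\it special position} whenever each contains an end of the other, and in {\it general position} otherwise.
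\end{definition}

\begin{definition}\rm
Let $\chi$ be a primitive array, with notation as in Definition \ref{def:array}. A list $(\chi;S_1,\ldots,S_m)$ with $m\geq0$ strings is {\it admissible} whenever:
\begin{enumerate}
\item[\rm(i)] for $i\neq j$, the string $S_i$ is in general position with both $S_j$ and $S_j^{-1}$;
\item[\rm(ii)] $\Delta(\br c)\neq0$ for all $c\in S_1\cup\cdots\cup S_m$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
The following {\rm(i)--(iv)} hold.
\begin{enumerate}
\item[\rm(i)] For each primitive array $\chi$ of degree $n$ there is an irreducible module $C(\chi)$ with array $\chi$, unique up to isomorphism. Its dimension is $N^n$. We call it a {\rm core}.
\item[\rm(ii)] The module
\begin{equation}\label{eq:prod}
C(\chi)\ot L(S_1)\ot\cdots\ot L(S_m)
\end{equation}
is irreducible if and only if $(\chi;S_1,\ldots,S_m)$ is admissible.
\item[\rm(iii)] Every irreducible module is isomorphic to a module \eqref{eq:prod}.
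\item[\rm(iv)] Two admissible lists give isomorphic modules if and only if they have the same $\chi$, and their strings agree after reordering and replacing some $S_i$ by $S_i^{-1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pairs}
The cyclic tridiagonal pairs of $q$-Racah type are exactly the modules \eqref{eq:prod} given by the admissible lists such that:
\begin{enumerate}
\item[\rm(i)] the coefficients of $y^n$ in $\hat P,\hat Q$ differ from $\pm2$, where $n$ is the degree of $\chi$;
\item[\rm(ii)] $n\geq1$ or $\sum_j|S_j|\geq N-1$.
\end{enumerate}
For such a pair, after a cyclic shift of the indices,
\[
\sum_i(\dim U_i)x^i\equiv(1+x+\cdots+x^{N-1})^n\prod_{j=1}^m(1+x+\cdots+x^{|S_j|})\pmod{x^N-1},
\]
and likewise for the $U_i^*$.
\end{theorem}

By this formula, a circular Hessenberg pair of $q$-Racah type has $n+m=1$.

\section{The reflection equation}

In this section we show that $V_z\cong V_{1/z}$ for irreducible $V$ and generic $z$, and we study the isomorphism. Let $t$ be an indeterminate.

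\begin{lemma}\label{lem:gen}
Let $A,A^*$ act on a free $\F[[t]]$-module $V'$ of finite rank, irreducibly modulo $t$. Let $1\leq d\leq N-2$ and $s=ct^{\pm2}$ with $0\neq c\in\F$. Then $V'\ot L_d(s)$ is absolutely irreducible over $\F((t))$. In particular, for an irreducible module $V$, the module $V\ot L_d(s)$ is irreducible for all but finitely many $s\in\F$.
\end{lemma}
\begin{proof}
After rescaling the basis of $L_d$,
\[
t\mathbf A=1\ot x+tA\ot k+O(t^2),\qquad t\mathbf A^*=1\ot x^*+tA^*\ot k^{-1}+O(t^2).
\]
Here $x,x^*$ are nonzero multiples of $E,k^{-1}F$ or of $F,k^{-1}E$, so they generate $\End(L_d)$. Let $\mathcal B$ be the $\F[[t]]$-algebra generated by $t\mathbf A,t\mathbf A^*$. Matrix units lift to $\mathcal B$. So after conjugating by some $I+t\xi$ we have $\mathcal B=\mathcal B_0\ot\End(L_d)$. The algebra $\mathcal B_0$ contains the partial traces over $L_d$ of the two generators. A commutator with $1\ot x$ or $1\ot x^*$ has partial trace $0$, so these traces are $[d+1]_qtA+O(t^2)$ and $[d+1]_qtA^*+O(t^2)$. By Burnside's theorem they generate the full matrix algebra over $\F((t))$.
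\end{proof}

\begin{lemma}\label{lem:formal}
Let $V$ be irreducible and $z=t^{\pm2}$. There are operators $A',A'^*$ on $V'=V[[t]]$ that reduce to $A,A^*$ modulo $t$, such that $V_z\cong V'_{1/z}$ over $\F((t))$.
\end{lemma}
\begin{proof}
Put $X=\kappa(t^{-1}e-tf)$ and $X^*=\kappa(t^{-1}f-te)$. In a suitable basis of $\F((t))^2$, the operators on $V_{t^{\pm2}}$ are $A\ot\mathsf k^{\mp1}+X$ and $A^*\ot\mathsf k^{\pm1}+X^*$. The substitution $(q,t)\mapsto(q^{-1},-t)$ swaps the two cases, so assume $z=t^2$.

Let $\mathsf h=[e,f]$. The image of $\xi\mapsto([\xi,e],[\xi,f])$ on $2\times2$ matrices is spanned by $(e,-f)$, $(\mathsf h,0)$, $(0,\mathsf h)$. A complement is spanned by $(\mathsf k,0)$, $(0,\mathsf k^{-1})$, $(f,0)$, $(0,e)$, $(0,f)$. Also $\mathsf k-\mathsf k^{-1}=\kappa\mathsf h$. Conjugating order by order in $t$, we bring the operators on $V_z$ to the form
\begin{equation}\label{eq:normal}
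\mathbf A=A'\ot\mathsf k+X+B_1\ot f,\qquad \mathbf A^*=A'^*\ot\mathsf k^{-1}+X^*+B_2\ot e+B_3\ot f,
\end{equation}
with $A'\equiv A$, $A'^*\equiv A^*$, and $B_i\equiv0$ modulo $t$. We show that the $B_i$ vanish. Suppose $B_i=t^mb_i+O(t^{m+1})$ for $i=1,2,3$, where $m\geq1$. It suffices to show that $b_1=b_2=b_3=0$.

By \eqref{eq:coact}, the expression $0=\Gamma(\mathbf A,\mathbf A^*)$ is $\Gamma(A',A'^*)\ot\mathsf k^2$ plus terms that involve the $B_i$. Since $e^2=0$, these terms have sum $\kappa^3[2]_q^2\,t^{m-3}b_1\ot\mathsf h+O(t^{m-2})$. The matrices $\mathsf h,\mathsf k^2$ are independent because $N\neq4$. Hence $b_1=0$. The other relation gives $b_2=0$ in the same way.

Now the coefficient of $t^{m-2}e$ in $\Gamma(\mathbf A,\mathbf A^*)$ is $\kappa^2[2]_q[3]_q[b_3,A]$. The coefficient of $t^{m-2}f$ in $\Gamma(\mathbf A^*,\mathbf A)$ is $\kappa^2[2]_q[3]_q[b_3,A^*]$. We have $[3]_q\neq0$ because $N\neq3$, so $b_3$ is a scalar.

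Consider $t^2(q\mathbf A^*\mathbf A-q^{-1}\mathbf A\mathbf A^*)$. Modulo $t$ it is $\kappa^2{\rm diag}(-q^{-1},q)$, so by Hensel's lemma its eigenvalues fall into two groups. We compute the sum of the second group minus the sum of the first. In the original basis the operator is block triangular, and the answer is $[2]_q\kappa^2(1-t^4)\dim V$. In the form \eqref{eq:normal} its upper right block is $t^2[B_2,A']$, so it is block triangular modulo $t^{m+2}$. Modulo $t^{m+2}$ the answer is the previous one plus $[2]_q\kappa\,t^{m+1}{\rm tr}(b_3)$. Hence $b_3=0$.
\end{proof}

\begin{proposition}\label{prop:refl}
For irreducible $V$ we have $V_z\cong V_{1/z}$ over an extension of the field $\F(z)$.
\end{proposition}
\begin{proof}
Let $M=V_{z,q^{-2}z^{-1}}$, which is defined over $\F[z,z^{-1}]$. For $z=t^{\pm2}$ take $V'$ from Lemma \ref{lem:formal}. Then $M$ is an extension of $V'$ by $V'\ot L_2(q^{-1}z^{-1})$, and both are absolutely irreducible by Lemma \ref{lem:gen}. So over $\overline{\F(z)}$ the module $M$ has exactly one composition factor of dimension $\dim V$.

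Consider the trace of a word in $A,A^*$ on this factor. It is Galois invariant and integral over $\F[z,z^{-1}]$, so it is a Laurent polynomial. For both substitutions $z=t^{\pm2}$ it lies in $\F[[t]]$, with constant term the trace on $V$. Therefore it is constant. Thus $V'\cong V$ over $\overline{\F((t))}$, and the result follows.
\end{proof}

Let $V,V'$ be modules. Write a linear map $V_z\to V'_{1/z}$ as
\begin{equation}\label{eq:K}
K(z)=\begin{pmatrix}Q-zP&(z^{-1}-z)G\\(z-z^{-1})H&Q-z^{-1}P\end{pmatrix}.
\end{equation}
Put $u=\br{qz}$. By matrix multiplication, $K(z)$ is a homomorphism if and only if
\begin{equation}\label{eq:E}
\begin{gathered}
\kappa P=qAG-q^{-1}GA=qHA-q^{-1}AH,\\
\kappa Q=qGA^*-q^{-1}A^*G=qA^*H-q^{-1}HA^*,\\
[P,A]=[A^*,Q]=\kappa[2]_q(G-H),\qquad [Q,A]=[A^*,P]=\kappa u(G-H).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:top}
Let $(G,H,P,Q)$ be a nonzero solution of \eqref{eq:E} that is polynomial in $u$. Its leading coefficient is $(g,g,gA,gA^*)$ for a homomorphism $g:V\to V'$.
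\end{lemma}
\begin{proof}
The last equation shows that the first two components are equal. The first two lines give the rest.
\end{proof}

Let $K_1(z)$ denote $K(z)$ acting on $V$ and the first copy of $\F^2$. Put $\K(z,w)=K_1(w)R(z^{-1}w^{-1})K_1(z)$. The {\it reflection equation} is
\begin{equation}\label{eq:RE}
R(z/w)\K(z,w)=\K(w,z)R(z/w).
\end{equation}
With $x=z^{-1}w^{-1}$, the entries of $\K(z,w)$ are
\begin{equation}\label{eq:entries}
\begin{aligned}
\K_{ij,lm}&=(1-x)K_{im}(w)K_{jl}(z)\qquad(j\neq m),\\
\K_{i1,l1}&=(q-q^{-1}x)K_{i1}(w)K_{1l}(z)+\kappa K_{i2}(w)K_{2l}(z),\\
\K_{i2,l2}&=(q-q^{-1}x)K_{i2}(w)K_{2l}(z)+\kappa xK_{i1}(w)K_{1l}(z).
\end{aligned}
\end{equation}

\begin{definition}\rm
A {\it $K$-module of degree $n$} is a module $V$ together with $G,H,P,Q\in\End(V)[u]$ that satisfy \eqref{eq:E}, \eqref{eq:RE} and have leading term $(I,I,A,A^*)u^n$. A {\it $K$-submodule} is a subspace invariant under all their coefficients. The structure is {\it reduced} whenever the four polynomials have no common zero.
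\end{definition}

Write $G=\sum_iG_iu^{n-i}$, and similarly for $H,P,Q$. By the $(11,22)$-entry of \eqref{eq:RE}, the $G_i$ commute.

\begin{proposition}\label{prop:K}
An irreducible module has a unique reduced $K$-module structure. Its other $K$-module structures are the multiples of this one by monic polynomials. For each structure, of degree $n$ say, there is $(\Delta,p_1,p_{-1})\in Y_n$ such that
\begin{equation}\label{eq:unit}
K(z^{-1})K(z)=\Delta(\br z)I,\qquad K(\pm1)=p_{\pm1}I.
\end{equation}
\end{proposition}
\begin{proof}
The linear system \eqref{eq:E} has coefficients in $\F[u]$, so by Proposition \ref{prop:refl} it has a nonzero polynomial solution. By Lemma \ref{lem:top}, Schur's lemma, and division with remainder, every polynomial solution is a multiple of the monic one of least degree.

Both sides of \eqref{eq:RE} are homomorphisms $V_{z,w}\to V_{1/z,1/w}$, and these modules are generically irreducible by Lemma \ref{lem:gen}. So the two sides are proportional. They have the same nonzero determinant, so the ratio is constant. Setting $z=w$ shows that it is $1$.

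Likewise $K(z^{-1})K(z)$ is a scalar, symmetric in $z,z^{-1}$, and by \eqref{eq:K} its leading term is $z^{2n+2}$. Finally $K(\pm1)=(Q\mp P)\ot I$ at $u=\pm[2]_q$, and there $Q\mp P$ commutes with $A,A^*$ by \eqref{eq:E}.
\end{proof}

By Proposition \ref{prop:refl} we have $\mathsf t_1(z)=\mathsf t_1(z^{-1})$. So by Lemma \ref{lem:groth}(i),
\begin{equation}\label{eq:inv}
\mathsf t_d(s)=\mathsf t_d(s^{-1}).
\end{equation}

\begin{lemma}\label{lem:Kirr}
A nonzero $K$-module with no proper nonzero $K$-submodule is an irreducible module.
\end{lemma}
\begin{proof}
Let $\mathcal B_i\subseteq\End(V)$ be generated by $A,A^*,G_1,\ldots,G_i$. By \eqref{eq:E} and induction, $H_i,P_i,Q_i\in\mathcal B_i$, while $G_i-H_i$, $[G_i,A]$, $[G_i,A^*]$ lie in $\mathcal B_{i-1}$. So $[G_i,\cdot\,]$ is a derivation of $\mathcal B_{i-1}$. By Burnside's theorem $\mathcal B_n=\End(V)$.

Suppose $\mathcal B_i=\End(V)$ with $i\geq1$. In characteristic $0$ a derivation preserves the radical $J$ of $\mathcal B_{i-1}$. So $JV$ is a proper $\mathcal B_i$-submodule, and $J=0$. The derivation is therefore inner, given by some $g\in\mathcal B_{i-1}$. Now $G_i-g$ is central in $\mathcal B_i$, hence a scalar. So $\mathcal B_{i-1}=\End(V)$, and by descent $\mathcal B_0=\End(V)$.
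\end{proof}

Next we consider tensor products. Let $L$ have type $\lambda$. Put
\[
a=s\lambda^{-1},\qquad b=s\lambda,\qquad \pi_L(z)=-s^{-1}(1-az)(1-bz).
\]
For $L(S)$, the scalars $a,b$ are the ends of $S$. Define
\[
\Lambda(z)=\begin{pmatrix}qzk-s&sF\\qzE&qz-sk\end{pmatrix},\qquad
\bar\Lambda(z)=-s^{-1}k^{-1}\begin{pmatrix}q^{-1}z^{-1}-sk&-q^{-2}sF\\-qz^{-1}E&q^{-1}z^{-1}k-s\end{pmatrix}.
\]
Enlarging $L$ to $L\oplus hL$, adjoin $h$ with $h^2=k$, $hE=qEh$, $hF=q^{-1}Fh$. Then $\mathcal L(z)=h^{-1}\Lambda(z)$ is the usual $L$-operator. One checks by matrix multiplication that it is a homomorphism $(V\ot L(s))_z\to V_z\ot L(s)$, and that
\begin{equation}\label{eq:RLL}
R(z/w)\mathcal L_2(w)\mathcal L_1(z)=\mathcal L_2(z)\mathcal L_1(w)R(z/w),\qquad \bar\Lambda(z)\Lambda(z^{-1})=z^{-2}\pi_L(z)I.
\end{equation}

\begin{lemma}\label{lem:tensor}
Let $V$ be a $K$-module of degree $n$. Then $M=V\ot L(s)$ is a $K$-module of degree $n+1$, with
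\begin{align}
K_M(z)&=\bar\Lambda(z)K(z)\Lambda(z)=z^{-2}\pi_L(z)\mathcal L(z^{-1})^{-1}K(z)\mathcal L(z),\label{eq:KM}\\
G_M&=G\ot(u-sk-s^{-1}k^{-1})+sP\ot F-q^{-1}Q\ot k^{-1}F-q^{-2}sH\ot k^{-1}F^2.\label{eq:GM}
\end{align}
If \eqref{eq:unit} holds on $V$ with the triple represented by $\pi$, then it holds on $M$ with the triple represented by $\pi\pi_L$.
\end{lemma}
\begin{proof}
The map \eqref{eq:KM} is a composite of homomorphisms. It satisfies \eqref{eq:RE} by \eqref{eq:RLL}, since $\mathcal L_2$ commutes with $K_1$. Its upper right entry gives \eqref{eq:GM}. By \eqref{eq:E}, the other three components are also polynomial in $u$, with the required leading terms. The last assertion follows from \eqref{eq:KM}.
\end{proof}

We record one symmetry. The substitution $A\leftrightarrow A^*$, $G\leftrightarrow H$, $P\leftrightarrow Q$ preserves \eqref{eq:E}. It replaces $K(z)$ by
\begin{equation}\label{eq:dual}
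-z^{-1}g(z^{-1})^{-1}K(z)g(z),\qquad g(z)=e+zf.
\end{equation}
Since $R(z/w)(g(z)\ot g(w))=(g(w)\ot g(z))R(z/w)$, it also preserves \eqref{eq:RE}. We call the result the {\it dual} $K$-module.

\section{The averages}

In this section we define $\hat G,\hat H,\hat P,\hat Q$ for a $K$-module $V$.

Define homomorphisms $V_{z_1,\ldots,z_m}\to V_{1/z_m,\ldots,1/z_1}$ recursively by
\[
\K(z_1,\ldots,z_m)=\K(z_2,\ldots,z_m)R_{m-1}(z_1^{-1}z_m^{-1})\cdots R_1(z_1^{-1}z_2^{-1})K_1(z_1),
\]
where $\K(z_2,\ldots,z_m)$ acts on the first $m-1$ copies of $\F^2$. The Yang--Baxter and reflection equations are the braid relations of type $B$. They give
\begin{equation}\label{eq:braid}
R_{m-j}(z_j/z_{j+1})\K(\ldots,z_j,z_{j+1},\ldots)=\K(\ldots,z_{j+1},z_j,\ldots)R_j(z_j/z_{j+1}).
\end{equation}
Put $r(\xi)=v_1+\xi v_2$ and $l(\xi)=v_2^*-\xi v_1^*$. Also put
\[
\mathbf r(\xi)=r(q^{m-1}\xi)\ot\cdots\ot r(q\xi)\ot r(\xi),\qquad \mathbf l(\xi)=l(q^{1-m}\xi)\ot\cdots\ot l(q^{-1}\xi)\ot l(\xi)
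\]
and $B(\xi,u)=\xi G(u)+P(u)+\xi^{-1}H(u)$. We have
\begin{gather*}
l(\xi)K(z)r(\xi)=\xi(z-z^{-1})B(\xi,\br{qz}),\\
(1\ot l(\xi))R(x)(1\ot r(\xi))=(1-x)\,r(q^{-1}\xi)\,l(q\xi).
\end{gather*}
By induction on $m$, with $\xi_j=q^{m+1-2j}\xi$ and $u_j=\br{qz_j}$,
\begin{equation}\label{eq:sand}
\mathbf l(\xi)\K(z_1,\ldots,z_m)\mathbf r(\xi)=\xi^m\prod_{i<j}(1-z_i^{-1}z_j^{-1})\prod_j(z_j-z_j^{-1})\cdot B(\xi_m,u_m)\cdots B(\xi_1,u_1).
\end{equation}
Since $\Omega_j\mathbf r=0$ and $\mathbf l\,\Omega_j=0$, equation \eqref{eq:braid} shows that the product of the $B$'s is symmetric in $u_1,\ldots,u_m$.

For the rest of this section take $m=N$ and $z_j=q^{N+1-2j}z$. Put $\zeta=z_j^N=\ve z^N$ and $y=\br\zeta$. The $u_j$ are the roots of $T_N-\ve y$. So the product of the $B$'s is a polynomial in $y$, of degree at most $n$.

\begin{definition}\rm
Let $\hat G,\hat P,\hat H\in\End(V)[y]$ be the coefficients of $\xi^N,\xi^0,\xi^{-N}$ in $B(\xi_N,u_N)\cdots B(\xi_1,u_1)$. Let $\hat Q$ be the polynomial $\hat P$ of the dual $K$-module. We call these the {\it averages}. Let $\hat K(\zeta)$ be the matrix \eqref{eq:K} formed from the averages, with $\zeta$ in place of $z$.
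\end{definition}

By \eqref{eq:binom}, the coefficient of $y^n$ in $(\hat G,\hat H,\hat P,\hat Q)$ is $(I,I,T_N(A),T_N(A^*))$. Also $\hat G=\prod_jG(u_j)$ and
\begin{equation}\label{eq:norm}
\prod_j(u_j-\br{qc})=y-\br{c^N}\qquad(0\neq c\in\F).
\end{equation}
Condition (iii) of Definition \ref{def:array} says that $\det\hat K(\zeta)=\hat\Delta(y)$ and $\hat K(\pm1)=\hat p_{\pm1}I$.

Write $\mathbf r(\xi)=\sum_iw_i\xi^i$. The vectors $w_0,\ldots,w_N$ form a weight basis of $W=W_N$. Since $[N]_q=0$, the span $W'$ of $w_1,\ldots,w_{N-1}$ is a $\mathcal U$-submodule isomorphic to $L_{N-2}$. On $W/W'$ we have $E=F=0$ and $k=\ve$. By \eqref{eq:braid}, the map $\K$ preserves $V\ot W$.

Call the $K$-module $V$ {\it scalar} whenever $\K$ preserves $V\ot W'$ and acts on $V\ot W/W'$ as $1\ot\mathcal M$ for some $2\times2$ matrix $\mathcal M$.

\begin{lemma}\label{lem:scalar}
An irreducible $K$-module is scalar. On a scalar $K$-module the averages have scalar coefficients. In the basis $w_0,w_N$ we have $\mathcal M=\varphi(z)\hat K(\zeta)$, where $\varphi\neq0$ does not depend on the $K$-module.
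\end{lemma}
\begin{proof}
Let $V$ be irreducible. For generic $z$ the module $V\ot W'$ is irreducible by Lemma \ref{lem:gen}, and its dimension exceeds $\dim V$. The module $V\ot W/W'$ is a sum of two copies of $V^\pm$, the sign being $\ve$. The first assertion follows from Schur's lemma.

Put $\iota=q^{N(N-1)/2}$, so that $w_N=\iota v_2^{\ot N}$ and $\iota^2=\ve$. We have $\mathbf l(\xi)\mathbf r(\eta)=\iota(\eta^N-\xi^N)$, so $\mathbf l(\xi)$ vanishes on $W'$. For scalar $V$ the left side of \eqref{eq:sand} is therefore
\[
\iota\bigl(\mathcal M_{21}+\xi^N(\mathcal M_{22}-\mathcal M_{11})-\xi^{2N}\mathcal M_{12}\bigr).
\]
Comparing coefficients, $\mathcal M$ has the asserted form, except that some scalar $Q'$ stands in place of $\hat Q$. The map $g(z_1)\ot\cdots\ot g(z_N)$ preserves $W,W'$ and acts on $W/W'$ as $\iota g(\zeta)$. Also $\prod_j(-z_j)=-\zeta$. By \eqref{eq:dual}, the dual $K$-module is scalar with matrix $-\zeta^{-1}g(\zeta^{-1})^{-1}\mathcal Mg(\zeta)$. Its polynomial $\hat P$ is thus $Q'$, so $Q'=\hat Q$.
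\end{proof}

\begin{lemma}\label{lem:mult}
Let $V$ be scalar. Let $L$ have type $\lambda$, and assume that $k^N,E^N,F^N$ act on $L$ as scalars. Then $M=V\ot L(s)$ is scalar, and
\begin{equation}\label{eq:mult}
\hat K_M(\zeta)=\zeta^{-2}\hat\pi_L(\zeta)\hat\Lambda(\zeta^{-1})^{-1}\hat K(\zeta)\hat\Lambda(\zeta),\qquad
\hat\Lambda(\zeta)=\begin{pmatrix}\zeta k^N-\ve s^N&s^NF^N\\ \zeta E^N&\zeta-\ve s^Nk^N\end{pmatrix}.
\end{equation}
Moreover $\det\hat\Lambda(\zeta)=k^N(\zeta-a^N)(\zeta-b^N)$.
\end{lemma}
\begin{proof}
Put $\mathbb L(z)=\mathcal L_N(z_N)\cdots\mathcal L_1(z_1)$. By \eqref{eq:RLL} and \eqref{eq:KM}, this map preserves $W$, and $\K_M=\zeta^{-2}\hat\pi_L(\zeta)\mathbb L(z^{-1})^{-1}\K\,\mathbb L(z)$. The coefficients of $w_0$ and $w_N$ in $\mathbb L(z)\mathbf r(\xi)$ are
\[
h^{-N}\prod_j\bigl(q^{N+1-2j}(qzk+\xi sF)-s\bigr),\qquad h^{-N}\prod_j\bigl(qzE-\xi sk+q\xi z_j\bigr).
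\]
By \eqref{eq:binom} these involve only $\xi^0$ and $\xi^N$. So $\mathbb L(z)$ preserves $W'$, and it acts on $W/W'$ as $h^{-N}\hat\Lambda(\zeta)$. This gives \eqref{eq:mult}. For the determinant, use $F^NE^N=\prod_{j=1}^N\phi(q^{2j-1}k)$.
\end{proof}

We note a special case. Assume that $\lambda=q^{d+1}$, $k^N=\ve^d$, and $E^N=F^N=0$, as for $L_d$ with $d\leq N-1$. Then the averages of $M$ are
\begin{equation}\label{eq:restr}
(y-\br{a^N})\,(\hat G,\hat H,\ve^d\hat P,\ve^d\hat Q).
\end{equation}

Consider a scalar $K$-module that satisfies \eqref{eq:unit}. If its averages and its triple form an array $\chi$, we say that it {\it has array $\chi$}. Proposition \ref{prop:core} will show that every irreducible $K$-module has an array. The array of an irreducible module is that of its reduced structure.

\section{The cores}

In this section we prove Theorem \ref{thm:main}(i).

Let $X_n$ be the affine space of quadruples as in Definition \ref{def:array}(i). Its dimension is $4n+2$. The arrays are the points of the fiber product $Z_n$ of the maps
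\[
X_n\to Y_n,\quad\hat K\mapsto(\det\hat K,\hat K(1),\hat K(-1));\qquad\quad Y_n\to Y_n,\quad(\Delta,p_{\pm1})\mapsto(\hat\Delta,\hat p_{\pm1}).
\]
Let $Z_n^G$ be the open set where $\hat G$ has distinct roots and is coprime to $(y^2-4)\hat\Delta$. Define $Z_n^H$ similarly. Both consist of primitive arrays.

\begin{lemma}\label{lem:Z}
The map $Z_n\to X_n$ is finite and flat of degree $N^{2n+2}$. The scheme $Z_n$ is an irreducible normal variety, smooth at the primitive arrays. The complement of $Z_n^G\cup Z_n^H$ has codimension at least $2$.
\end{lemma}
\begin{proof}
The parameters in \eqref{eq:pi} form a torus of dimension $2n+2$, which is finite over $Y_n$. The map $Y_n\to Y_n$ is induced by the $N$th power map of this torus. So it is finite of degree $N^{2n+2}$, and it is flat because $Y_n$ is smooth. The first assertion follows, and $Z_n$ is Cohen--Macaulay. We have $Z_0\cong Y_0$, so assume $n\geq1$.

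We show that $X_n\to Y_n$ is a submersion at a primitive point. The values $\hat K(\pm1)$ vary freely. Keeping them fixed, vary $\hat G,\hat H$ by $\delta_1,\delta_2$, and vary $\hat K_{11}=\hat Q-\zeta\hat P$ by $(\zeta-\zeta^{-1})(\delta_3+\zeta\delta_4)$, where the $\delta_i\in\F[y]$ have degree less than $n$. Then $\det\hat K$ varies by
\[
(y^2-4)(\delta_1\hat H+\delta_2\hat G+\delta_3\hat P+\delta_4\hat Q).
\]
The second factor can be any polynomial of degree less than $2n$: first match it modulo $\hat G$, then choose $\delta_2$. Hence $Z_n$ is smooth at the primitive arrays. The other arrays have codimension $3$, so $Z_n$ is normal by Serre's criterion.

By flatness $Z_n^G$ is dense. A point of $Z_n^G$ is determined by a point of $Y_n$, the roots $\br{\zeta_i}$ of $\hat G$, and the nonzero values $\hat K_{11}(\zeta_i)$. Indeed, condition (iii) then prescribes $\hat K_{11}$ at the $\zeta_i^{-1}$ and at $\pm1$. These $2n+2$ values determine $\hat K_{11}$, which is an arbitrary combination of $\zeta^{-n},\ldots,\zeta^{n+1}$, and then $\hat H$ is found by division. The data range over an open subset of an affine space, so $Z_n$ is irreducible.

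The complement of $Z_n^G$ is defined by a polynomial in the coefficients of $\hat G,\hat P,\hat Q$, and that of $Z_n^H$ by a polynomial in those of $\hat H,\hat P,\hat Q$. A common factor would involve only $\hat P,\hat Q$. But for any fixed $(\hat P,\hat Q)\neq(0,0)$, the first polynomial is nonzero for generic $\hat G$. So the two polynomials are coprime.
\end{proof}

\begin{lemma}\label{lem:sov}
Let $V\neq0$ have array in $Z_n^G$, and let $\br{\zeta_1},\ldots,\br{\zeta_n}$ be the roots of $\hat G$. Each of the $N^n$ distinct polynomials $\prod_i(u-\br{qc_i})$ with $c_i^N=\zeta_i$ is an eigenvalue of $G$. Hence $\dim V\geq N^n$. The same bound holds for an array in $Z_n^H$.
\end{lemma}
\begin{proof}
Let $\psi$ be a common left eigenvector of the $G_i$. By \eqref{eq:norm} its eigenvalue $g$ is one of the stated polynomials. Put $z=c_i$, so that $\psi K_{12}(z)=0$, and put $\psi'=\psi K_{11}(z)$. By \eqref{eq:unit}, $\psi'K_{11}(z^{-1})=\Delta(\br z)\psi\neq0$. Apply $\psi$ to the $(11,12)$-entry of \eqref{eq:RE}. By \eqref{eq:entries},
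\[
(qw-q^{-1}z)(1-z^{-1}w^{-1})\,g(\br{qw})\,\psi'=(w-z)(q-q^{-1}z^{-1}w^{-1})\,\psi'G(\br{qw}).
\]
So $\psi'$ is an eigenvector with eigenvalue $g(u)(u-\br{q^{-1}z})/(u-\br{qz})$. This replaces $c_i$ by $q^{-2}c_i$, and by repeating we reach every choice. For $Z_n^H$ use the dual $K$-module.
\end{proof}

We now construct enough modules. Let $\mathcal C$ be the variety of tuples $(s,\lambda,\mu,\gamma,\gamma')$ with $s\lambda\mu\neq0$ and $\gamma\gamma'=\phi(q\mu)$. It is irreducible of dimension $4$. Each point gives an $L(s)$ of type $\lambda$, with basis $x_0,\ldots,x_{N-1}$ and
\begin{gather*}
kx_j=\mu q^{-2j}x_j,\qquad Fx_{N-1}=\gamma x_0,\qquad Ex_0=\gamma'x_{N-1},\\
Fx_{j-1}=x_j,\qquad Ex_j=\phi(\mu q^{1-2j})x_{j-1}\qquad(1\leq j\leq N-1).
\end{gather*}
A one-dimensional module is a $K$-module of degree $0$. By a {\it model of degree $n$} we mean its tensor product with $n$ members of $\mathcal C$.

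\begin{lemma}\label{lem:dense}
Each model of degree $n$ has an array, and these arrays contain a dense open subset of $Z_n$. Formula \eqref{eq:mult} and the rule $\pi\mapsto\pi\pi_L$ define a dominant morphism $Z_n\times\mathcal C\to Z_{n+1}$.
\end{lemma}
\begin{proof}
For $n=0$ write $A=\br\alpha$ and $A^*=\br\eta$. The averages are $(1,1,\br{\alpha^N},\br{\eta^N})$, and the triple is represented by $\eta^{-1}(1-\alpha\eta z)(1-\alpha^{-1}\eta z)$. So we obtain exactly the points of $Z_0$. By Lemmas \ref{lem:tensor} and \ref{lem:mult}, condition (iii) of Definition \ref{def:array} passes to tensor products. By induction on $n$, the formulas send a dense subset of $Z_n\times\mathcal C$ into $Z_{n+1}$, so they define a morphism.

Both varieties have dimension $4n+6$, so it suffices to show that the morphism is generically finite. The image determines $s,\lambda$ up to finitely many choices, because $\br a,\br b$ are roots of $\Delta_M$. Generically $\ker\hat K_M(\zeta)=\ker\hat\Lambda(\zeta)$ for $\zeta=a^N,b^N$. These two lines have slopes $(\ve s^N-\zeta\mu^N)/(s^N\gamma)$, and they determine $\mu^N$ and $\gamma$. The point of $\mathcal C$ is now known up to finitely many choices. It determines $\hat K$, over which $Z_n$ has finitely many points.
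\end{proof}

Let $\mathcal A_n$ be the subalgebra of $\prod_V\End(V)$ generated by the $G_i,H_i,P_i,Q_i$, where $V$ runs over the irreducible $K$-modules of degree $n$. Its finite-dimensional irreducible modules are exactly these $V$. By Lemma \ref{lem:scalar}, the averages make $\mathcal A_n$ an algebra over $\F[X_n]$.

\begin{lemma}\label{lem:span}
The $\F[X_n]$-module $\mathcal A_n$ is generated by $N^{4n+2}$ elements.
\end{lemma}
\begin{proof}
Filter $\mathcal A_n$ by giving $G_i,H_i$ weight $2i$ and $P_i,Q_i$ weight $2i+1$. Give $z,w$ weight $2$. Then $K_{ij}(z)$ has weight at most $2n+5-i-j$. Let $\bar K_{ij}(z)$ be its part of that weight, with coefficients in ${\rm gr}\,\mathcal A_n$. By \eqref{eq:entries}, the top part of \eqref{eq:RE} is
\begin{align*}
&\rho_{ij}q^{\delta_{im}}\bar K_{jm}(w)\bar K_{il}(z)+\tau_{ij}q^{\delta_{jm}}\bar K_{im}(w)\bar K_{jl}(z)\\
&\qquad=\rho_{lm}q^{\delta_{jl}}\bar K_{il}(z)\bar K_{jm}(w)+\tau_{lm}q^{\delta_{jm}}\bar K_{im}(z)\bar K_{jl}(w),
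\end{align*}
where $\rho_{ii}=qw-q^{-1}z$, $\rho_{12}=\rho_{21}=w-z$, $\tau_{ii}=0$, $\tau_{12}=\kappa z$, and $\tau_{21}=\kappa w$.

The case $i=j$, $l=m$ shows that the coefficients of each $\bar K_{il}$ commute. Order the four entries by $11<12<21<22$. The cases $i<j$ and $i=j$, $l>m$ rewrite each decreasing product of two coefficients in terms of products that begin with a smaller entry. By lexicographic induction, ${\rm gr}\,\mathcal A_n$ is the product of the four commutative subalgebras generated by the symbols of the $P_i$, the $G_i$, the $H_i$, and the $Q_i$.

The top part of $\hat P$ is $\prod_j\bar P(qz_j)$. Regard its $n+1$ coefficients as polynomials in free commuting variables $\bar P_0,\ldots,\bar P_n$. They have weights $N(2i+1)$, and their only common zero is $0$. So they form a homogeneous system of parameters, over which the polynomial ring is free of rank $N^{n+1}$. The same holds for $Q$, and for $G,H$ with rank $N^n$. All these parameters are symbols of elements of $\F[X_n]$, and in particular they are central. The result follows.
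\end{proof}

\begin{proposition}\label{prop:core}
Every irreducible $K$-module has an array. For each primitive $\chi\in Z_n$, the fiber of $\mathcal A_n$ at $\chi$ is a matrix algebra of size $N^n$. In particular, Theorem {\rm\ref{thm:main}(i)} holds.
\end{proposition}
\begin{proof}
A generic point of $X_n$ lies under $N^{2n+2}$ distinct arrays. These lie in $Z_n^G$ and are arrays of models. The models have dimension $N^n$, so they are irreducible by Lemma \ref{lem:sov}. They are mutually nonisomorphic, so $\mathcal A_n$ maps onto the product of their endomorphism algebras, which has dimension $N^{4n+2}$. The generators in Lemma \ref{lem:span} therefore map to a basis of this product. It follows that $\mathcal A_n$ is free over $\F[X_n]$ and acts faithfully on the family of irreducible models. So the equations of Definition \ref{def:array}(iii) hold in $\mathcal A_n$. This gives the first assertion, and makes $\mathcal A_n$ an algebra over $\F[Z_n]$.

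Being free over $\F[X_n]$, the $\F[Z_n]$-module $\mathcal A_n$ is maximal Cohen--Macaulay. By the Auslander--Buchsbaum formula it is locally free over the primitive locus, of rank $N^{2n}$. There the fiber fails to be a matrix algebra exactly where the determinant of $\mathcal A_n\ot\mathcal A_n^{\rm op}\to\End(\mathcal A_n)$ vanishes. This set is empty or has pure codimension $1$. By Lemma \ref{lem:sov} it misses $Z_n^G\cup Z_n^H$, so by Lemma \ref{lem:Z} it is empty. Finally, a structure with primitive array is reduced by \eqref{eq:norm}.
\end{proof}

Since $Z_n$ is normal, there is a reduced trace ${\rm Tr}:\mathcal A_n\to\F[Z_n]$, and $\mathcal A_n$ satisfies the corresponding Cayley--Hamilton identity of degree $N^n$. Call a $K$-module with array $\chi$ {\it standard} whenever the trace of each word in the generators is the value of ${\rm Tr}$ at $\chi$. Cores are standard.

\begin{lemma}\label{lem:std}
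Let $V$ be standard with array $\chi$. Then every irreducible $K$-module with array $\chi$ is a composition factor of $V$. Also $V\ot L(s)$ is standard for each member $L(s)$ of $\mathcal C$.
\end{lemma}
\begin{proof}
Suppose that such a $K$-module $V'$ is not a composition factor. Choose $x\in\mathcal A_n$ that acts as $I$ on $V'$ and as $0$ on the composition factors of $V$. Then ${\rm Tr}(x^j)$ vanishes at $\chi$ for $j\geq1$. By Cayley--Hamilton $x$ is nilpotent on $V'$, a contradiction.

For the second assertion, the two traces to be compared are regular functions on $Z_n\times\mathcal C$. They agree on the dense set where $V$ and $V\ot L(s)$ are models with primitive arrays.
\end{proof}

\begin{proposition}\label{prop:factor}
Every irreducible module is a composition factor of a module
\begin{equation}\label{eq:weak}
C\ot L_{d_1}(s_1)\ot\cdots\ot L_{d_m}(s_m),\qquad C\text{ a core}.
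\end{equation}
\end{proposition}
\begin{proof}
If $C$ is a core then so is $C^-$. So by Lemmas \ref{lem:sign} and \ref{lem:std} and induction on $n$, it suffices to prove the following. Each nonprimitive $\chi\in Z_n$ is the image of some $(\chi',L(s))\in Z_{n-1}\times\mathcal C$ with $\gamma=\gamma'=0$, $\lambda=q^{d+1}$, and $\mu=q^d$.

Let $\br{\zeta_0}$ be a common root of the averages. It is a multiple root of $\hat\Delta$. So we can represent the triple by some $\pi$ whose first two parameters $a,b$ satisfy $a^N=b^N=\zeta_0$. Write $b=aq^{2d+2}$ and $s=aq^{d+1}$. Define the averages of $\chi'$ by \eqref{eq:restr}, and its triple by $\pi/\pi_L$. We must check Definition \ref{def:array}(iii) for $\chi'$. The first equation is clear. Since $\hat\pi_L=-\ve^d\zeta_0^{-1}(1-\zeta_0\zeta)^2$, the other two say that
\[
\frac{\hat K_{11}(\zeta)}{\br\zeta-\br{\zeta_0}}\qquad\text{and}\qquad\frac{-\zeta_0\,\hat\pi(\zeta)}{(1-\zeta_0\zeta)^2}
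\]
agree at $\zeta=\pm1$. This is clear when $\zeta\neq\zeta_0$.

At $\zeta=\zeta_0=\pm1$ the two values agree up to sign, by the first equation. Suppose they differ. Then they are nonzero, so a third parameter $c$ of $\pi$ has $c^N\neq\zeta_0$. Multiply $\pi$ by $(b-z)(c-z)(1-bz)^{-1}(1-cz)^{-1}$. This inverts $b,c$ and does not change the triple. It multiplies $\hat\pi$ by $\zeta_0(c^N-\zeta)/(1-c^N\zeta)$, whose value at $\zeta_0$ is $-1$. So the construction succeeds with the new $\pi$.
\end{proof}

\section{Irreducibility of tensor products}

In this section we prove Theorem \ref{thm:main}(ii),(iii).

\begin{lemma}\label{lem:key}
Let $V$ be an irreducible $K$-module and $1\leq d\leq N-1$. Put $M=V\ot L_d(s)$ and $a=sq^{-d-1}$. Assume that $M'=V\ot L_{d-1}(qs)$ is irreducible.
\begin{enumerate}
\item[\rm(i)] Put $\Theta=K_M(a)$ if $a^2\neq1$. If $a^2=1$, put $\Theta=\frac{d}{dz}K_M(a)+\nu I$ for a suitable scalar $\nu$. Then $\Theta:M_a\to M_{1/a}$ is a homomorphism that factors through $M'$.
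\item[\rm(ii)] For each nonzero $K$-submodule $W$ of $M$, the polynomials $G_M,H_M,P_M,Q_M$ vanish on $M/W$ at $u=\br{qa}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Define $\varpi:L_d\ot\F^2\to L_{d-1}$ by
\[
\varpi(x_j\ot v_1)=(q^{-j}-q^j)x_{j-1},\qquad \varpi(x_j\ot v_2)=q^{j+1}x_j.
\]
One checks on basis vectors that $1\ot\varpi:M_a\to M'$ is a surjective homomorphism, and that $\ker\varpi=\ker\Lambda(a)$. For $a^2\neq1$ the claim follows from \eqref{eq:KM}.

Let $a^2=1$. Then $K_M(a)=p_a\pi_L(a)I=0$, so the derivative of $K_M$ at $a$ is a homomorphism. By differentiating the second equation in \eqref{eq:RLL}, we see that $\bar\Lambda\Lambda'-\bar\Lambda'\Lambda$ is a scalar at $z=a$. So the derivative of $K_M$ at $a$ is $(2p_a\bar\Lambda'+\bar\Lambda K')\Lambda(a)$ plus a scalar.

(ii) No nonzero $x\in L_d$ has $\varpi(x\ot\F^2)=0$. So the submodule $W_a$ has nonzero image in $M'$, and hence maps onto $M'$. Therefore $\Theta M_a=\Theta W_a\subseteq W\ot\F^2$. By \eqref{eq:K}, the vanishing of $\Theta$ and $K_M(a)$ on $M/W$ is equivalent to the assertion.
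\end{proof}

We make an observation about strings. Suppose $S$ contains an end of $T$. Write $S=\{cq^{2h}\mid i<h<j\}$ and $T=\{cq^{2h}\mid l<h<m\}$, with $l$ or $m$ strictly between $i$ and $j$. Then either the two intervals cross, in which case $S,T$ are in special position, or else $T\subsetneq S$, in which case they are in general position.

\begin{proposition}\label{prop:irr}
For an admissible list, the module \eqref{eq:prod} is irreducible.
\end{proposition}
\begin{proof}
We use induction on the dimension, and assume $m\geq1$. By Lemma \ref{lem:groth} and \eqref{eq:inv}, reordering or inverting the strings does not change the class of the module. So write it as $M=V\ot L(S)$, where $S$ is a shortest string, with ends $a=sq^{-d-1}$ and $b=sq^{d+1}$. Inverting $S$ if necessary, we may assume $s^2q^2\neq1$. Then $\br{aq^2}\neq\br b$.

By the observation, $S$ contains no end of $T^{\pm1}$ for any other string $T$ in the list. Hence $\Delta_V(\br{aq^2})\neq0$, and deleting $aq^2$ from $S$ leaves an admissible list. By induction $V$ and $M'$ are irreducible.

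Suppose $M$ has a proper nonzero $K$-submodule. By Lemma \ref{lem:key}(ii) and \eqref{eq:unit}, the polynomial $\Delta_M=\Delta_V\cdot(y-\br a)(y-\br b)$ in $y=\br z$ is divisible by
\[
(\br{qz}-\br{qa})(\br{qz^{-1}}-\br{qa})=(y-\br a)(y-\br{aq^2}).
\]
This is a contradiction. So $M$ is irreducible by Lemma \ref{lem:Kirr}.
\end{proof}

\begin{lemma}\label{lem:ray}
Let $C$ be a core with $\Delta(\br c)=0$. There are cores $C_i$ $(i\in\mathbb Z)$ such that $C_0=C$ and $\mathsf t_1(cq^{2i})[C_i]=[C_{i-1}]+[C_{i+1}]$.
\end{lemma}
\begin{proof}
Let $C'$ be any core of degree $n$, and let $W$ be a nonzero $K$-submodule of $C'_z$. By Lemma \ref{lem:key}(ii), \eqref{eq:norm}, and \eqref{eq:restr}, the quotient $C'_z/W$ has a structure of degree $n$ whose averages are those of $C'$ up to sign. So its composition factors are cores of dimension $N^n$.

The module $C_c$ is reducible. Indeed, the structure on $C$ is reduced. If $c^2\neq1$, then $K(c)$ and $K(c^{-1})$ are nonzero with product $0$. If $c^2=1$, then $K(c)=0$ and $K'(c)$ is a nonscalar endomorphism. By Lemma \ref{lem:Kirr} and the previous paragraph, $C_c$ maps onto a core $C_1$.

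Suppose that $(C_{i-1})_{cq^{2i-2}}$ maps onto $C_i$. Composing with $v\mapsto v\ot\omega$ gives an embedding $C_{i-1}\to(C_i)_{cq^{2i}}$. Let $C_{i+1}$ be the cokernel, which has dimension $N^n$. If $C_{i+1}\cong C_{i-1}$, then it is a core. Otherwise there is no nonzero homomorphism $C_{i-1}\to C_{i+1}$. Then $C_{i-1}$ is a $K$-submodule by Lemma \ref{lem:top}, and again $C_{i+1}$ is a core.

This gives the recurrence for $i\geq1$. Only finitely many cores occur, since $Z_n\to X_n$ is finite. The recurrence is reversible and its coefficients are periodic. So the sequence $[C_i]$ is purely periodic, and it extends to $i\in\mathbb Z$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}(ii),(iii)}]
Suppose a list is not admissible. If $S_i$ and $S_j^{\pm1}$ are in special position, apply \eqref{eq:inv} and Lemma \ref{lem:groth}(ii). If $\Delta(\br c)=0$ with $c\in S_i$, apply Lemmas \ref{lem:ray} and \ref{lem:groth}(iii). In either case the class of \eqref{eq:prod} is a sum of two classes of the form \eqref{eq:weak}, so the module is reducible. With Proposition \ref{prop:irr} this gives (ii).

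Let $V$ be irreducible. By Proposition \ref{prop:factor} it is a composition factor of a module \eqref{eq:weak}. Choose one of least dimension, and omit the factors with $d_i=0$. By Lemma \ref{lem:sign} each $d_i\leq N-1$. By the previous paragraph the list is admissible. So the module is irreducible, and it is isomorphic to $V$.
\end{proof}

\section{Uniqueness and the shape}

In this section we prove Theorems \ref{thm:main}(iv) and \ref{thm:pairs}.

For nonzero $z\in\F$ take an indeterminate $\mathsf x_z$, with $\mathsf x_z=\mathsf x_{1/z}$. To a polynomial $\prod_i(u-\br{z_i})$ attach the monomial $\prod_i\mathsf x_{z_i}$. For a $K$-module $V$, let ${\rm ch}(V)$ be the sum of these monomials over the eigenvalues of $G$, counted with multiplicity. For a string $S$ with $d$ elements and first end $a=sq^{-d-1}$, put
\[
J_S=\{aq,aq^3,\ldots,aq^{2d+1}\},\qquad \ell_S=\sum_{z\in J_S}\mathsf x_z.
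\]

\begin{lemma}\label{lem:ch}
Let $M$ be the module \eqref{eq:prod} for an admissible list, and let $\br{\zeta_1},\ldots,\br{\zeta_n}$ be the roots of the polynomial $\hat G$ of $\chi$. The $K$-module structure on $M$ from Lemma {\rm\ref{lem:tensor}} is reduced, and
\[
{\rm ch}(M)=\prod_{i=1}^n\Bigl(\sum_{c^N=\zeta_i}\mathsf x_{qc}\Bigr)\prod_{j=1}^m\ell_{S_j}.
\]
\end{lemma}
\begin{proof}
Take any polynomial in the $G_i$. By Lemma \ref{lem:sov}, its reduced trace on $Z_n^G$ is the sum of its values at the $N^n$ polynomials listed there. Both are regular functions, so they agree on $Z_n$. This gives the formula for cores. The general formula follows because \eqref{eq:GM} is triangular.

A common zero $\br z$ of $G_M,H_M,P_M,Q_M$ makes $\mathsf x_z$ divide ${\rm ch}(M)$. This forces $S_j=\{w\}$ for some $j$, with $w=\pm1$ and $\br z=\br{qw}$. Then $K_M(w)=0$, so $\Delta_M(\br w)=0$. But admissibility shows that $\br w$ is not a root of the polynomial $\Delta$ of $\chi$, and that $w$ is not an end of any string in the list. This contradicts Lemma \ref{lem:tensor}.
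\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}(iv)}]
One direction follows from Lemma \ref{lem:groth} and \eqref{eq:inv}. Conversely, let two admissible lists give isomorphic modules $M,\tilde M$. By Lemma \ref{lem:ch} and Proposition \ref{prop:K}, these are isomorphic as $K$-modules. Dividing the averages by their greatest common divisor, we see from \eqref{eq:restr} that the two cores have the same $\hat G$. By Lemma \ref{lem:ch} and unique factorization, the forms $\ell_S$ of the two lists agree up to order and scalars. If there are no strings we are done.

Let $S$ be a shortest string in the two lists, say in the first. Let $d=|S|$, and let $a=sq^{-d-1}$, $b=sq^{d+1}$ be its ends. We claim that $S$ or $S^{-1}$ occurs in the second list. That list contains some $\tilde S$, with ends $\tilde a,\tilde b$, such that $\ell_{\tilde S}=r\ell_S$. We have $r\geq1$, and the nonzero coefficients of these forms are $1$ or $2$. So $r=1$ or $r=2$.
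\medskip

\noindent Case I: $r=1$ and $d\leq N-2$. Take the rational vector space with generators $\delta_z$ and relations $\delta_{1/z}=-\delta_z$. The linear map $\mathsf x_z\mapsto\delta_{qz}-\delta_{z/q}$ sends $\ell_S$ to $\delta_b+\delta_{1/a}$. The multisets $\{b,a^{-1}\}$ and $\{\tilde b,\tilde a^{-1}\}$ both have product $q^{2d+2}\neq1$, so no cancellation occurs. Hence they have the same members other than $\pm1$, and by comparing products they are equal. So $\tilde S=S^{\pm1}$.
\medskip

\noindent Case II: $r=1$ and $d=N-1$. Here $a=b$ and $\tilde a=\tilde b$. After inverting $S$ if necessary, $a\in\tilde S\cup\{\tilde a\}$. We have $\Delta_M(\br a)=0$, and $\tilde S$ is a shortest string of an admissible list. So $\br a=\br{\tilde a}$, and $\tilde S=S^{\pm1}$.
\medskip

\noindent Case III: $r=2$. Now $J_{\tilde S}$ is the disjoint union of $J_S$ and $J_S^{-1}$. So for some $w\in\tilde S$, one of $q^{-1}w,qw$ lies in $J_S$ and the other in $J_S^{-1}$. Then $w=a=a^{-1}$ or $w=b=b^{-1}$. Thus $\Delta_M(\br w)=0$. Since $w\in\tilde S$, admissibility shows that $w$ is an end of another string $T$ of the second list, and that $T\cup\{w\}\cup T^{-1}\subseteq\tilde S$. Therefore $2|T|+1\leq|\tilde S|=2d+1$. So $|T|=d$ and $T=S^{\pm1}$.
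\medskip

The claim is proved, so we may write $M=V\ot L(S)$ and $\tilde M=\tilde V\ot L(S)$. As in Proposition \ref{prop:irr}, Lemma \ref{lem:key} applies to both. The map $\Theta$ is nonzero because the structure is reduced, so its image is isomorphic to $M'$. Moreover $\Theta$ depends only on $a$ and the $K$-module $M$. This is clear for $a^2\neq1$. For $a^2=1$ the kernel of $\Theta$ has more than half the dimension of $M_a$, which determines $\nu$. Hence $M'\cong\tilde M'$. These modules come from the admissible lists in which $aq^2$ is deleted from $S$. After $d$ such steps we get $V\cong\tilde V$. The result follows by induction on the number of strings.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:pairs}}]
Let $\tau$ be the coefficient of $y^n$ in $\hat P$. By \eqref{eq:restr}, $T_N(A)$ acts on \eqref{eq:prod} as $\pm\tau$. By Lemma \ref{lem:dict}, condition (i) is necessary. Assume that it holds. Then $A$ is diagonalizable, and it remains to find the multiplicities of its eigenvalues.

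An eigenvalue $\br\alpha$ of $A$ on a module $V$ contributes the eigenvalues $\br{\alpha q^{d-2j}}$ $(0\leq j\leq d)$ to $V\ot L_d(s)$. This is immediate for $d=1$, and it follows in general from Lemma \ref{lem:groth}(i).

Let $n\geq1$. Over the connected open subset $\tau\neq\pm2$ of $Z_n$, the roots of the reduced characteristic polynomial of $A$ lie among the $N$ distinct roots of $T_N-\tau$. So the multiset of their multiplicities is constant. This subset contains the array of a standard module $V\ot L_{N-1}(s)$, on which the $N$ multiplicities are equal. Hence each eigenvalue has multiplicity $N^{n-1}$ on the core.

The displayed formula follows. It shows that all $N$ eigenvalues occur exactly when (ii) holds. The same argument applies to $A^*$. Now use Lemma \ref{lem:dict} and Theorem \ref{thm:main}.
\end{proof}

\end{document}
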